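\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd,mathpartir,tikz-cd}

\newtheorem{construction}{Construction}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pto}{\nrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\opn}{\mathrm{open}}
\newcommand{\cls}{\mathrm{close}}
\newcommand{\elim}{\mathrm{elim}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{A Short Proof of Initiality for\\ Virtual Equipment Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the initiality theorem for New and Licata's
virtual equipment type theory, an ordered linear language for formal
category theory. Expressions are evaluated in environments of arrows and
2-cells on which no order or linearity is imposed. Ordinary substitution
then replaces the substructural substitution calculus, and one argument
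interprets all the connectives. The proof also brings out a size
condition missing from the original statement. We show that the
condition is needed, and that a more general unit eliminator removes it.
\end{abstract}

\section{Introduction}

A type theory is an internal language for a class of structures when its
syntax is the initial such structure. Every construction in the theory
then has a unique meaning in every model, and every equation valid in
all models is provable. New and Licata~\cite{NL} introduced
\emph{virtual equipment type theory} (VETT) as a language of this kind
for categories, functors, profunctors and natural transformations. Their
main theorem says that, for any set of connectives containing the hom
types, the syntax is initial among indexed virtual double categories
with the corresponding universal properties.

VETT is both dependent and ordered linear, which makes substitution
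laborious. The development in~\cite{NL} defines three mutually recursive
substitution actions in twenty-eight clauses, justifies them by an
inversion lemma, and obtains their associativity by induction. It then
defines a second unit eliminator by recursion and verifies its equations
by two further inductions. The interpretation in a model is left as an
induction on syntax, and must still be shown to respect all three
actions.

In this paper we avoid these constructions by observing that
\emph{evaluation need not keep track of linearity}. A 2-cell has a
definite domain. If variables take 2-cells as values, then the values of
the subterms already say how to paste them, and no context has to be
split in advance. So we may treat expressions as ordinary trees with
binders and use ordinary substitution, whose laws we get for free. The
interpretation takes one induction on a three-clause grammar and one on
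derivations, neither with a case for each connective. The second unit
eliminator is replaced by a commuting square.

The statement in~\cite{NL} needs one qualification. Its argument for
units curries away the surrounding context, but its hom types can be
formed only over small categories. When homs can be formed over all
categories, we prove the theorem as stated. Under the size restriction
we prove that the syntax still has a unique morphism to every model, and
that it is initial once units are required to be universal in just the
contexts that can be curried. Without this change the statement is false
(Proposition~\ref{prop:size}). Alternatively, one can keep both the size
restriction and the models, and make the general unit eliminator
primitive. One proof covers all these cases.

\textbf{Basics of Virtual Double Categories.}
A virtual double category~\cite{CS} has a category of objects and
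vertical arrows, horizontal arrows $R:C\pto D$, and cells. A cell has a
string $R_1,\dots,R_n$ of horizontal arrows as domain ($n\ge0$), one
horizontal arrow as codomain, and two vertical arrows as \emph{frames}.
It can be composed with a \emph{row} of cells into $R_1,\dots,R_n$ whose
adjacent frames agree; for $n=0$ a row is one vertical arrow.
Composition is associative and has identities. The virtual double
category is \emph{split fibrant} if for each $S,f,g$ there is a chosen
cell $\chi:S(f,g)\Rightarrow S$ framed by $f,g$, such that every cell
into $S$ framed by $ff',gg'$ is the composite of $\chi$ with a unique
cell framed by $f',g'$, and the chosen cells are closed under identities
and composition. A cell is \emph{globular} if its frames are identities.

\textbf{Outline.}
Section~\ref{sec:syntax} puts the rules of VETT in a common form.
Section~\ref{sec:semantics} matches the rules with universal properties
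and builds the syntactic model. Section~\ref{sec:eval} defines
evaluation and proves initiality. Section~\ref{sec:related} discusses
related work.

\section{Syntax of VETT}\label{sec:syntax}

The judgments classify types, terms, categories, objects, sets and
elements:
\[
\begin{array}{c}
\Gamma\vdash A\ \mathrm{Type}\qquad \Gamma\vdash M:A\qquad
\Gamma\vdash C\ \mathrm{Cat}\\[2pt]
\Gamma\mid\alpha{:}C\vdash a:D\qquad
\Gamma\mid\alpha{:}C;\beta{:}D\vdash P\ \mathrm{Set}\qquad
\Gamma\mid\Phi\vdash s:P.
\end{array}
\]
There is also a predicate ``$C$ is small''. We abbreviate the set
judgment to $P:C\pto D$. The context $\Gamma$ is a dependent list of term
variables $X{:}A$, and $\Phi$ is a \emph{string}
\[
\alpha_0{:}C_0,\ x_1{:}R_1,\ \alpha_1{:}C_1,\ \dots,\ x_n{:}R_n,\
\alpha_n{:}C_n\qquad(R_i:C_{i-1}\pto C_i),
\]
called \emph{empty} if $n=0$. An element over $\Phi$ belongs to a set
$P:C_0\pto C_n$.\footnote{For $n=0$, \cite{NL} gives the two variables of
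$P$ one name. This is only notation, since the set rules use their
context through its two ends separately.} We often write a string as its
list of sets, and use commas to glue strings along a common end. We
write $\Theta\vdash e:K$ for any of the six judgments, up to renaming of
variables, and call $K$, when present, the \emph{classifier}.

A \emph{substitution} $\theta:\Theta'\to\Theta$ has a component
$\theta(u)$ for each variable $u$ of $\Theta$. It consists of a list of
terms $\gamma:\Gamma'\to\Gamma$ followed, according to the shape of
$\Theta$, by nothing, an object, a pair of objects $(a;b)$, or a row
\[
(a_0,s_1,a_1,\dots,s_n,a_n):\Psi_1,\dots,\Psi_n\to\Phi,\qquad
\Psi_i\vdash s_i:R_i[\gamma][a_{i-1};a_i].
\]
A row into an empty string is a single object, and its domain is empty.
Composition is componentwise: $(\theta\theta')(u)=\theta(u)[\theta']$,
using the part of $\theta'$ that lies over the context of $\theta(u)$.
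We omit $\Gamma$ and identity components where possible.

Fix any set $\K$ of the connectives below.

\subsection{Negative Connectives}

\begin{figure}[t]
\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{Former} & \text{Inhabitant }e & \opn(e)\\ \hline
\Pi_{X:A}B & M & X{:}A\vdash M\,X:B\\
\Sigma_{X:A}B & M & \pi_1M:A,\quad \pi_2M:B[\pi_1M]\\
\mathrm{Id}_A(N,N') & M & \text{the equation }N=N'\\
\mathrm{Cat} & M & \lfloor M\rfloor\ \mathrm{Cat}\\
\mathrm{SmallCat} & M & \lfloor M\rfloor\ \mathrm{Cat},\text{ small}\\
\mathrm{Fun}\,C\,D & M & \alpha{:}C\vdash M\alpha:D\\
\mathrm{Prof}\,C\,D & M &
  \alpha{:}C;\beta{:}D\vdash M(\alpha;\beta)\ \mathrm{Set}\\
\forall\alpha{:}C.\,P & M & \alpha{:}C\vdash M^\alpha:P\\ \hline
1 & \xi{:}E\vdash a & \text{nothing}\\
C_1\times C_2 & \xi{:}E\vdash a & \xi{:}E\vdash\pi_ia:C_i\quad(i=1,2)\\
\sum_{\alpha:C;\beta:D}P & \xi{:}E\vdash a &
  \xi{:}E\vdash\pi_-a:C,\ \ \pi_+a:D,\ \ \pi_ea:P[\pi_-a;\pi_+a]\\
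\mathcal P^-C & \xi{:}E\vdash a &
  \alpha{:}C;\xi{:}E\vdash\alpha\in a\ \mathrm{Set}\\
\mathcal P^+C & \xi{:}E\vdash a &
  \xi{:}E;\alpha{:}C\vdash a\ni\alpha\ \mathrm{Set}\\ \hline
1 & \Phi\vdash s & \text{nothing}\\
P_1\times P_2 & \Phi\vdash s & \Phi\vdash\pi_is:P_i\quad(i=1,2)\\
R\triangleright^{\forall\alpha:C}P & \Phi\vdash s &
  \Phi,x{:}R,\alpha{:}C\vdash s\triangleright^\alpha x:P\\
P\,{}^{\forall\alpha:C}\!\triangleleft R & \Phi\vdash s &
  \alpha{:}C,x{:}R,\Phi\vdash x\,{}^\alpha\!\triangleleft s:P
\end{array}
\]
\caption{Negative Type, Category and Set Connectives}\label{fig:neg}
\end{figure}

Each line of Figure~\ref{fig:neg} gives a former and the tuple $\opn(e)$
of eliminations of an inhabitant $e$. The elimination rules
$\elim(e;\sigma)$ allow arbitrary arguments $\sigma$ in place of the new
variables $X,\alpha,\beta,x$ of the last column. For $\mathrm{Id}$,
elimination is equality reflection. The introduction rule takes a tuple
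$d$ of judgments of the forms in the last column and binds the new
variables. We write its result, which is an abstraction, tuple,
quotation or reflexivity proof, as $\cls(d)$. The $\beta\eta$ equations
are
\[
\elim(\cls(d);\sigma)=d[\sigma],\qquad \cls(\opn(e))=e .
\]

\subsection{Positive Connectives}

The \emph{tensor} of $P:C\pto D$ and $Q:D\pto E$ is $P\odot Q:C\pto E$,
with rules
\begin{mathpar}
\inferrule{\Psi\vdash s:P[\id;b]\\ \Psi'\vdash s':Q[b;\id]}
  {\Psi,\Psi'\vdash(s,b,s'):P\odot Q}

\inferrule{\Phi_l,x{:}P,\beta{:}D,y{:}Q,\Phi_r\vdash t:S\\
  \Phi_m\vdash s:P\odot Q}
  {\Phi_l,\Phi_m,\Phi_r\vdash\ind_\odot(t;s):S}
\end{mathpar}
Let $j:(\Phi_l,P,Q,\Phi_r)\to(\Phi_l,z{:}P\odot Q,\Phi_r)$ substitute
$(x,\beta,y)$ for $z$. The equations are
$\ind_\odot(t;(s,b,s'))=t[s,b,s']$ and $\ind_\odot(r[j];z)=r$.

The \emph{unit} has the former $a\to_Cb$ and the introduction form
$\id_a:a\to_Ca$ over an empty string. Write $U_C$ for
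$\alpha\to_C\beta$, and now let
$j:(\Phi_l,\Phi_r)\to(\Phi_l,U_C,\Phi_r)$ insert
$(\alpha,\id_\alpha,\alpha)$. The eliminator, which binds all of
$\Phi_l,\Phi_r$, and its equations are
\[
\inferrule{\Phi_l,\Phi_r\vdash t:S\\ \phi:\Psi\to\Phi_l,U_C,\Phi_r}
 {\Psi\vdash\ind_\to(t;\phi):S[d^-\phi;d^+\phi]}
\qquad
\begin{array}{l}
\ind_\to(t;j\psi)=t[\psi]\\ \ind_\to(r[j];\id)=r,
\end{array}
\]
where $d^\pm\phi$ are the outer objects of $\phi$. In VETT the
\emph{side strings} $\Phi_l,\Phi_r$ of this rule must be empty, so that
$\phi=(a,s,b)$. We write VETT$^+$ for the calculus in which they are
arbitrary.

The small categories contain $1$ and $\lfloor M\rfloor$ for
$M:\mathrm{SmallCat}$, and are closed under products and under
$\sum_{\alpha:C;\beta:D}$ with $C,D$ small. To form $\mathcal P^\pm C$ or
a tensor over $D$, that category must be small. For the homs
$\triangleright,\triangleleft$ we allow either convention: the bound
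category $C$ must be small, or it is arbitrary.\footnote{The formation
rules printed in~\cite{NL} put the smallness premise on an end of the
ambient context. We put it on the bound category, as closure under
substitution and the standard model require.}

\subsection{Expressions and Equality}

Raw expressions are ordinary trees with binders,
\[
e::=u\mid c(e_1,\dots,e_k)\mid (u{:}e).e',
\]
where $u$ is a variable of any kind and $c$ is a \emph{constructor}: a
former, introduction or elimination. The operation $e[\theta]$ is
ordinary capture-avoiding substitution.

The terms of~\cite{NL} are intrinsically typed, so each subterm comes
with its implicit arguments and its context. We keep this information as
follows. Every parameter of a connective, and the motive of every
eliminator, is a premise and is recorded as an argument. Also, the object
$()$, the set $1$ and the element $()$ record what they discard. Such a
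constant $k$ is written $k\langle\phi\rangle$, where $\phi$ is any
substitution out of the ambient context that fixes $\Gamma$, subject to
$k\langle\phi\rangle=k\langle\id\rangle$. This equation is the clause
$k[\phi]=k$ of~\cite{NL}. Erasing $\phi$ and writing
$k\langle\id\rangle$ for $k$ are therefore inverse up to equality.

Apart from side conditions, the rule for each constructor now reads
\begin{equation}\label{eq:rule}
\inferrule{\Theta_1\vdash e_1:K_1\\ \cdots\\ \Theta_k\vdash e_k:K_k}
{\Theta\vdash c\bigl((\Delta_1.e_1)[\iota_1],\dots,
(\Delta_k.e_k)[\iota_k]\bigr):K}
\end{equation}
and has three features that can be read off above.
\begin{description}
\item[(R1)] $\Theta_i$ consists of $\Gamma$, some segments or object
variables of $\Theta$, and the bound declarations $\Delta_i$. The
renaming $\iota_i$ sends each unbound variable to its place in $\Theta$;
it may identify the two ends of an empty string. We list object
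variables before element variables in $\Delta_i$. A term variable is
bound only when $\Theta=\Gamma$.
\item[(R2)] $\Theta$ is determined by $\Gamma$ and the $\Theta_i$. This
is the purpose of $k\langle\phi\rangle$.
\item[(R3)] The classifiers and bound declarations are built from
premises by substitution and by constructors earlier than $c$ in the
order: formers, then $\pi_1$ and $\pi_\pm$, then the rest.
\end{description}
By (R1), a substitution $\theta$ into $\Theta$ has a \emph{lift}
$\theta_i$ into $\Theta_i$. Its component at an unbound $u$ is
$\theta(\iota_iu)$, weakened if a term variable is bound, and its
component at a bound variable is a fresh variable. For example, in
tensor elimination $\theta$ is a concatenation
$(\theta_l,\theta_m,\theta_r)$, and the lifts for $t$ and $s$ are
$(\theta_l,x,\beta,y,\theta_r)$ and $\theta_m$. Applying the lifts to
premises $v_1,\dots,v_k$ gives another instance of the same rule.
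Writing $c(v_1,\dots,v_k)$ for the conclusion, the definition of
substitution says
\begin{equation}\label{eq:stable}
c(v_1,\dots,v_k)[\theta]=c(v_1[\theta_1],\dots,v_k[\theta_k]).
\end{equation}
The constructor clauses for substitution in~\cite{NL} are the instances
of this equation.

Derivability, and equality of derivable judgments, are generated by the
rules and equations of $\K$ and the structural rules. These are context
formation, variables, substitution $J\mapsto J[\theta]$, and passage from
a judgment to its context entries and classifier. (As in~\cite{Hofmann},
the substitution rule adds no term former.) Equality is an equivalence
relation respected by all rules and by smallness, and \emph{conversion}
holds: replacing the context and classifier of a judgment by equal ones
gives a derivable, equal judgment.

\section{Semantics}\label{sec:semantics}

We first recall the models of~\cite{NL} and describe them in the
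vocabulary of the syntax.

\begin{definition}[Judgmental Model]
A judgmental model is a category with families (CwF)~\cite{Dybjer}
$\mathcal C$ with a functor $V$ from $\mathcal C^{op}$ to split fibrant
virtual double categories with a subset of small objects. A morphism is
a strict CwF morphism $F$ with a natural family of functors
$V^Y\to V'^{FY}$ preserving smallness and the chosen cells $\chi$.
\end{definition}

The \emph{items} over $Y\in\mathcal C$ are its types and terms, together
with the objects, vertical arrows, horizontal arrows and globular cells
of $V^Y$. We call the last four categories, objects, sets and elements.
Like a judgment, each item has a definite context and classifier. The
variables $\alpha$ and $x$ stand for identity arrows and identity cells.
Substitutions are defined as before, with $\gamma$ a morphism of
$\mathcal C$ and $S[f;g]=S(f,g)$. We write $\El(\Phi;S)$ for the elements
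of $S$ over $\Phi$.

\begin{lemma}[Judgments]\label{lem:judg}
To give a judgmental model is equivalent to giving a CwF, the other four
sorts of items, their variables, and an action of substitutions that
preserves smallness and satisfies
\begin{equation}\label{eq:laws}
u[\theta]=\theta(u),\qquad v[\id]=v,\qquad
v[\theta][\theta']=v[\theta\theta'].
\end{equation}
Morphisms correspond to maps preserving these data.
\end{lemma}
\begin{proof}
Fix $Y$. Composition with $\chi$ identifies $\El(\Phi;S[f;g])$ with the
cells from $\Phi$ to $S$ framed by $f,g$. Thus rows of cells are exactly
substitutions between strings. Let $s[\theta]$ be the element
corresponding to the composite of $s$ with $\theta$. Since the chosen
cells compose, $s[\theta]$ also corresponds to the composite of
$\chi\circ s$ with $\theta$. So \eqref{eq:laws} for elements is the unit
and associativity laws for cells. For objects it is the category laws,
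and for sets it is splitness.

Conversely, define a cell framed by $f,g$ to be a member of
$\El(\Phi;S[f;g])$, and compose by substitution. Take $\chi$ to be the
variable of $S[f;g]$. Composing with it leaves the underlying element
unchanged, which gives unique factorization and splitness. The two
passages are inverse up to the identification just made. Finally, every
substitution factors into its part $\gamma$ and a part over a fixed $Y$,
and the laws involving $\gamma$ say that $v\mapsto v[\gamma]$ preserves
this structure and is functorial in $\gamma$. Each structure is defined
from the other, so they have the same morphisms.\qed
\end{proof}

\begin{definition}[Model]\label{def:model}
A model of $\K$ is a judgmental model with the following choices for the
connectives in $\K$.
\begin{enumerate}
\item The formers, satisfying \eqref{eq:stable} and the smallness rules.
\item For each line of Figure~\ref{fig:neg}, a bijection $\opn$ from the
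inhabitants of the former to the tuples described in the last column,
with $\opn(e[\theta])=\opn(e)[\theta^+]$. Here $\theta^+$ extends
$\theta$ by the new variables.
\item Elements $(x,\beta,y)\in\El(P,Q;P\odot Q)$ and
$\id_\alpha\in\El(\alpha{:}C;U_C)$, stable under every $\gamma$ and, for
the first, under restriction of its two outer ends, such that
$r\mapsto r[j]$ gives bijections
\begin{align}
\El(\Phi_l,P\odot Q,\Phi_r;S)&\cong\El(\Phi_l,P,Q,\Phi_r;S),
  \label{eq:tensor}\\
\El(\Phi_l,U_C,\Phi_r;S)&\cong\El(\Phi_l,\Phi_r;S).\label{eq:unit}
\end{align}
\end{enumerate}
In a \emph{weak model}, \eqref{eq:unit} is required only for empty side
strings. Morphisms of either kind of model preserve all the choices.
\end{definition}

These are the universal properties of~\cite[Section~4 and
Appendix~C]{NL}, with frames absorbed into codomains by
Lemma~\ref{lem:judg}. By Yoneda, choosing a natural bijection amounts to
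choosing a universal element. For instance, for a right hom
$\opn(s)=\mathrm{ev}[s,x]$ with $\mathrm{ev}$ the image of the identity,
and the equation in (2) says that $\mathrm{ev}$ is stable under
restriction and reindexing. As usual, strict stability of the choices
includes their universal elements.

\begin{lemma}[Connectives]\label{lem:conn}
A weak model structure on a judgmental model is the same as an operation
on items for each constructor of VETT, typed by its rule and satisfying
\eqref{eq:stable}, the equations, reflection and the smallness rules.
Morphisms are the maps preserving the operations. The same holds for
models and VETT$^+$.
\end{lemma}
\begin{proof}
Given the operations, define $\opn$ by Figure~\ref{fig:neg}. It commutes
with substitution by \eqref{eq:stable}, and $\cls$ is its inverse by
$\eta$ and by $\beta$ at variables. The elements $(x,\beta,y)$ and
$\id_\alpha$ are stable by \eqref{eq:stable}. Put
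$\hat t=\ind_\odot(t;z)$ or $\hat t=\ind_\to(t;\id)$. Then $\hat t[j]=t$
by \eqref{eq:stable} and $\beta$, and $\widehat{r[j]}=r$ by $\eta$. This
gives \eqref{eq:tensor}, and \eqref{eq:unit} for the permitted side
strings.

Conversely, let $t\mapsto\hat t$ invert $r\mapsto r[j]$. Interpret
$k\langle\phi\rangle$ as $k$ over the domain of $\phi$, and put
\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l}
\cls&=\opn^{-1}, & \elim(e;\sigma)&=\opn(e)[\sigma],\\
(s,b,s')&=(x,\beta,y)[s,b,s'], & \ind_\odot(t;s)&=\hat t[s/z],\\
\id_a&=\id_\alpha[a], & \ind_\to(t;\phi)&=\hat t[\phi].
\end{array}
\]
The $\beta\eta$ equations follow by cancelling a bijection with its
inverse and using \eqref{eq:laws}.

It remains to check \eqref{eq:stable}. The map $r\mapsto r[j]$ commutes
with substitution in $\Gamma$, and for the tensor also in the side
strings, because the universal elements are stable. Inverses of natural
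bijections are natural, so $t\mapsto\hat t$ and $\cls$ commute with
substitution too. Each operation thus has the form $w[\sigma]$, where
$\sigma$ lists some of the premises (none, for $\cls$) and $w$ depends
naturally on the others. Given $\theta$, let $w'$ and $\sigma'$ be formed
from the premises $v_i[\theta_i]$. Let $\theta^+$ have fresh variables at
the positions listed by $\sigma$, and the components of $\theta$
elsewhere. Then $\sigma\theta$ and $\theta^+\sigma'$ have the same
components, so
\[
w[\sigma][\theta]=w[\theta^+][\sigma']=w'[\sigma'].
\]
The six displayed definitions are forced by \eqref{eq:stable} and
$\beta\eta$, so the two passages are inverse. A map that commutes with a
bijection commutes with its inverse, so the morphisms agree.\qed
\end{proof}

\begin{construction}[Syntactic Model]\label{con:syn}
The derivable judgments of VETT modulo equality form a weak model. Those
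of VETT$^+$ form a model.
\end{construction}
\begin{proof}
Contexts $\Gamma$ and lists of terms form a CwF, with comprehension
$\Gamma,X{:}A$. Substitution and the constructors act on equality
classes: conversion lets us choose, in order, representatives whose
contexts and classifiers match literally, and congruence makes the
result independent of the choice. Equations \eqref{eq:stable} and
\eqref{eq:laws} hold for ordinary substitution in raw expressions. The
remaining hypotheses of Lemmas~\ref{lem:judg} and~\ref{lem:conn} are
rules of the calculus.\qed
\end{proof}

The hom types are needed only to pass from weak models to models. Call
side strings \emph{curryable} if homs may be formed over the source of
each set in $\Phi_l$ and the target of each set in $\Phi_r$.

\begin{lemma}[Units]\label{lem:unit}
If $\K$ contains both homs and the unit, then \eqref{eq:unit} holds in
every weak model for all curryable side strings.
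\end{lemma}
\begin{proof}
The outer components of $j$ are identities and $\opn$ commutes with
substitution, so this square commutes:
\[
\begin{tikzcd}
\El(\Phi_l,U_C,\Phi_r;R\triangleright S)
  \arrow[r,"{(-)[j]}"]\arrow[d,"\opn"'] &
\El(\Phi_l,\Phi_r;R\triangleright S)\arrow[d,"\opn"]\\
\El(\Phi_l,U_C,\Phi_r,R;S)\arrow[r,"{(-)[j]}"] &
\El(\Phi_l,\Phi_r,R;S).
\end{tikzcd}
\]
Its sides are bijections, so the bottom is a bijection if the top is.
Starting from empty side strings, add sets on the right in this way, and
on the left using $\triangleleft$.\qed
\end{proof}

\section{Evaluation and Initiality}\label{sec:eval}

Fix a weak model $\mathcal M$, or a model if the calculus is VETT$^+$. An
\emph{environment} $\rho$ at a stage $Y\in\mathcal C$ assigns items over
$Y$ to finitely many variables. The items need not fit together in any
way. For $\delta:Y'\to Y$, we write $\rho\delta$ for the environment
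reindexed along $\delta$.

\begin{definition}[Evaluation]
The partial function $\sem e\rho$ is defined by recursion on the raw
expression $e$:
\begin{align*}
\sem u\rho&=\rho(u),\\
\sem{c(e_1,\dots,e_k)}\rho&=c(\sem{e_1}\rho,\dots,\sem{e_k}\rho),\\
\sem{(u{:}K).e}\rho&=
\begin{cases}
\sem e(\rho,\,u\mapsto\id_{\sem K\rho})
  &u\text{ an object or element variable},\\
\sem e(\rho p,\,u\mapsto q)&u\text{ a term variable}.
\end{cases}
\end{align*}
Here $p$ and $q$ are the projection and generic term of $Y.\sem K\rho$.
The third clause requires $\sem K\rho$ to be a category, set or type over
$Y$, according to the kind of $u$. The second requires its arguments to
be the premises of an instance of the rule for $c$ over $Y$. By (R2),
that instance is unique.
\end{definition}

The value depends only on the stage and on the values of the free
variables of $e$. Since every subexpression receives the whole
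environment, the substitution lemma needs no typing hypothesis.

\begin{lemma}[Substitution]\label{lem:subst}
Let $\sigma$ assign raw expressions to variables, and let $\rho,\rho'$ be
environments at the same stage. Suppose that
$\sem{\sigma(u)}(\rho\delta)=(\rho'\delta)(u)$ for all $\delta$ and all
$u$ free in $e$. Then $\sem{e[\sigma]}\rho=\sem e\rho'$, with either side
defined if the other is.
\end{lemma}
\begin{proof}
Use induction on $e$. The variable case is the hypothesis, and the
constructor case is immediate. For $(u{:}K).e$, take $u$ fresh and put
$\sigma(u)=u$. By induction $\sem{K[\sigma]}\rho=\sem K\rho'$, so the two
extended environments have the same stage and the same value at $u$.
They satisfy the hypothesis at the other variables because it was
assumed for all $\delta$, including those that factor through $p$. Apply
the induction hypothesis to $e$.\qed
\end{proof}

A substitution $\theta$ of $\mathcal M$ is an environment, through its
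components. Typing enters when we ask for the value of an expression in
these environments.

\begin{definition}[Denotation]
A judgment $\Theta\vdash e:K$ \emph{denotes} an item $v$ if $\Theta$ and
$K$ denote the context and classifier of $v$, and
\[
\sem e\theta=v[\theta]\quad
\text{for every substitution $\theta$ into the context of $v$.}
\]
Contexts denote entry by entry, with $\Gamma$ denoting the iterated
comprehension of the types its entries denote.
\end{definition}

This recursion is well founded, since the entries and the classifier are
judgments with a shorter $\Gamma$, or with the same $\Gamma$ and earlier
in the list of six forms. A judgment denotes at most one item: its
context is determined recursively, and then we take $\theta=\id$.

\begin{lemma}[Compositionality]\label{lem:comp}
Assume that the ambient contexts below denote.
\begin{enumerate}
\item A variable denotes the corresponding variable of $\mathcal M$.
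\item If $J$ denotes $v$ and the components of a substitution $\sigma$
denote, then their denotations form a substitution $\tau$, and
$J[\sigma]$ denotes $v[\tau]$.
\item If the premises of \eqref{eq:rule} denote $v_1,\dots,v_k$ and its
side conditions hold in $\mathcal M$, then $c(v_1,\dots,v_k)$ is defined
and the conclusion denotes it.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\sem u\theta=\theta(u)=u[\theta]$. The classifier is a
context entry, whose value does not depend on the variables added by
weakening.

(2) Follow the recursion in the definition of denotation. The claim for
the context entries of $J$ shows, by uniqueness, that the components of
$\tau$ have the classifiers required of a substitution. The claim for the
classifier of $J$ handles the classifier of $J[\sigma]$. Now let $\theta$
be a substitution into the domain of $\tau$. Since $\sigma(u)$ denotes
$\tau(u)$, we have $\sem{\sigma(u)}\theta=(\tau\theta)(u)$, and likewise
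for every $\theta\delta$. If $e$ is the expression of $J$, then
Lemma~\ref{lem:subst} gives
\[
\sem{e[\sigma]}\theta=\sem e(\tau\theta)=v[\tau\theta]=v[\tau][\theta].
\]

(3) Take the constructors in the order of (R3). By (1), (2), the claim
for earlier constructors and uniqueness, the $v_i$ are the premises of an
instance of the rule in $\mathcal M$, and $\Theta$ and $K$ denote the
context and classifier of its conclusion. Let $\theta$ be a substitution
into that context. By Lemma~\ref{lem:subst}, the $i$th argument has the
value of $\Delta_i.e_i$ in the environment $u\mapsto\theta(\iota_iu)$,
which is the unbound part of the lift $\theta_i$. Each declaration in
$\Delta_i$ denotes an entry of the context of $v_i$. It therefore
evaluates to that entry substituted along the components of $\theta_i$
already present, and the binder clause adds the next component of
$\theta_i$. So the $i$th argument has the value
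$\sem{e_i}\theta_i=v_i[\theta_i]$. By \eqref{eq:stable}, the conclusion
has the value
\[
c(v_1[\theta_1],\dots,v_k[\theta_k])=c(v_1,\dots,v_k)[\theta],
\]
as required.\qed
\end{proof}

\begin{theorem}[Initiality]\label{thm:main}
Let $\K$ be any set of connectives.
\begin{enumerate}
\item The syntax of VETT is the initial weak model. In particular, it
has exactly one morphism to each model.
\item If $\K$ contains the hom types, the syntax of VETT is initial among
the weak models satisfying \eqref{eq:unit} for all curryable side
strings. If homs may be formed over every category, it is the initial
model.
\item The syntax of VETT$^+$ is the initial model, under either size
convention.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove (1) and (3) together. The syntax lies in the stated category by
Construction~\ref{con:syn}. Given $\mathcal M$, we show by induction on
derivations that derivable contexts and judgments denote, that equal
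judgments denote the same item, and that small categories denote small
ones.

Context formation, conversion and passage to entries and classifiers
follow from the definition of denotation. Variables, substitution and
constructors are Lemma~\ref{lem:comp}. That lemma also expresses the
denotation of each conclusion in terms of those of the premises, so
uniqueness gives the equivalence and congruence rules. The two sides of
each generating equation are built from its premises by variables,
substitution and constructors. They therefore denote the two sides of
the same equation in $\mathcal M$, where it holds by
Lemma~\ref{lem:conn}. The same applies to reflection and to the smallness
rules.

Denotation is thus a map from the syntactic model to $\mathcal M$. It
preserves contexts, classifiers and comprehension by definition,
smallness by the induction, and variables, substitution and constructors
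by Lemma~\ref{lem:comp}. By Lemmas~\ref{lem:judg} and~\ref{lem:conn} it is
a morphism. Every morphism preserves these operations, and they generate
all derivable judgments up to equality, so there is no other.

For (2), Lemma~\ref{lem:unit} shows that every weak model satisfies the
stated condition, so (1) applies. If homs may be formed over every
category, all side strings are curryable and weak models are models.\qed
\end{proof}

Finally, we show that the size qualification in (2) cannot be omitted.

\begin{proposition}\label{prop:size}
Let $\K$ consist of $\mathrm{Cat}$, the unit set and both homs, with homs
formed only over small categories. Then the syntax of VETT is not a
model.
\end{proposition}
\begin{proof}
No category is derivably small, so no hom can be formed. Elements are
then generated by variables, $\id_a$, substitution and $\ind_\to$ with
empty side strings. By induction, the string of every element has length
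at most one. In the context $X{:}\mathrm{Cat}$, put
$U=U_{\lfloor X\rfloor}$. Then $\El(U,U;U)$ is empty, whereas $\El(U;U)$
contains the variable. So \eqref{eq:unit} fails.\qed
\end{proof}

\section{Related and Future Work}\label{sec:related}

The calculus, its models and the initiality statement are due to New and
Licata~\cite{NL}. So are the use of globular cells in the syntactic model
and the idea of obtaining general unit elimination by currying, which
parallels Lawvere's derivation of Frobenius reciprocity from
exponentials~\cite{Lawvere}. Lemma~\ref{lem:unit} applies that idea to
bijections, so that there are no derived terms whose equations need
checking. The eliminator of VETT$^+$ is their general rule with a
substitution built in, an option they discuss and set aside.

Nasu~\cite{Nasu} gives a related calculus and proves a biadjunction
between its specifications and cartesian fibrational virtual double
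categories. That calculus describes a single virtual double category and
has no dependent meta-language. The result therefore does not cover
VETT, where equality reflection makes the well-formedness of categories
and sets depend on equations between terms.

Interpreting raw syntax partially and then proving totality is
Streicher's method~\cite{Streicher,Hofmann}; see Pitts~\cite{Pitts} for a
recent mechanization. The closest precedent for Section~\ref{sec:eval} is
the nLab Initiality Project~\cite{nlab}, which evaluates a structural
dependent type theory in environments of CwF terms. What we add is that
environments of cells let the method handle an ordered linear calculus
without splitting contexts during evaluation. Making the additive unit
record what it discards comes from the linear term calculus
of Bierman~\cite{Bierman}. Describing connectives by natural bijections
is standard; see, for example, Awodey~\cite{Awodey}.

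Generalized algebraic theories have initial models~\cite{Cartmell,BCDE},
and there are general frameworks for type theories with structural
contexts~\cite{Uemura,BHL}. To apply these here, one would encode strings
and their substitutions explicitly and then prove that the encoding
agrees with VETT. We use none of these results.

Section~\ref{sec:eval} depends on the constructor rules only through
(R1)--(R3) and \eqref{eq:stable}. In future work, this may allow the
proof to be extended to profunctors of several variables, and to be
mechanized once for a whole family of calculi.

\end{document}
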